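# A direct proof of the Dong–Han rationality theorem, in its sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Han stated that a vertex operator superalgebra $V$ with rational even part is rational, and asked for a proof that avoids the higher Zhu algebras. We give a half-page proof that uses only the associativity of products of subspaces. The statement as printed needs a correction: a square-zero odd ideal is an obstruction, and the proof shows that it is the only one. We also extend the method to show that if $V$ is simple and $V^G$ is rational, then $V$ is $g$-rational for all $g\in G$, for an arbitrary finite group $G$.

## 1. Introduction

Let $V=E\oplus S$ be a vertex operator superalgebra. The even part $E=V_{\bar0}$ has integral weights, and the odd part $S=V_{\bar1}$ has weights in $\frac12+\mathbb Z$. The main theorem of Dong and Han [DH1, Proposition 3.6] says that if $E$ is rational, then so is $V$.

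Taken literally, with $V$ not assumed simple, this is false (Section 4). We prove it in every case in which it is true.

**Theorem 1.** *Suppose that $E$ is rational, and put*
$$R=\{v\in S : Y(a,z)v=0\text{ for all }a\in S\}.$$
*Then $R$ is an ideal and $V/R$ is rational. Moreover, $V$ is rational if and only if $R=0$. In particular, $V$ is rational if it is simple.*

We do not assume CFT type, self-duality or $C_2$-cofiniteness.

### Previous proofs

* The argument of [DH1] carries the theory of the higher Zhu algebras $A_n(V)$ over to superalgebras. It then derives a criterion for rationality in terms of one $A_n(V)$, and uses the surjection $A_n(E)\to A_n(V)$. The authors pose the problem of finding a proof without $A_n(V)$.
* The most elementary proof I know of is in their sequel [DH2, Theorem 4.1]. It shows that if $V$ is simple, $G\le\operatorname{Aut}V$ is finite and solvable, and $V^G$ is rational, then $V$ is $g$-rational for all $g\in G$. For abelian $G$ and an irreducible $V^G$-submodule $X$ of a module, it first proves that the spaces $V^\chi\cdot X$ are irreducible. It then passes to a stabilizer subalgebra, extends isomorphisms to it, and decomposes a module for a twisted group algebra.
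* Arbitrary finite groups have been treated under further hypotheses. Miyamoto [Mi, Theorem 6.11] treats vertex operator algebras with $V^G$ also $C_2$-cofinite, using higher Zhu algebras. McRae [Mc] assumes that $V^G$ is strongly rational and uses tensor categories. Sun and Yang [SuY] recently proved the analogue for regularity of simple vertex operator algebras of CFT type, with [DH2, Theorem 4.1] as one input.

### What is new

The proof of Theorem 1 uses a single identity, $A\cdot(B\cdot X)=(A\cdot B)\cdot X$, which we derive from the Jacobi identity.

The idea of studying $V\cdot X$ with this identity is due to earlier authors; see [DLM, §4], [SaY, §3] and [DH2, Lemma 3.1]. It parallels Dade's theory of strongly graded rings [Da]. Two observations remove the rest of the earlier machinery.

1. The grading of an admissible module already separates $X$ from $S\cdot X$. So no stabilizers, cocycles or twisted group algebras are needed.
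2. One splitting of $E$-modules replaces the nonvanishing and irreducibility lemmas, which required $V$ to be simple.

The resulting proof is shorter, and it gives the exact answer for non-simple $V$. To my knowledge the criterion $R=0$ and the counterexample are new.

The method also removes solvability from [DH2, Theorem 4.1], with no finiteness hypothesis in its place. This too appears to be new.

**Theorem 2.** *Let $V$ be a simple vertex operator superalgebra and $G$ any finite group of automorphisms of $V$. If $V^G$ is rational, then $V$ is $g$-rational for every $g\in G$.*

Sections 2 and 3 contain the whole proof of Theorem 1. Theorem 2 is proved separately in Section 5.

## 2. Conventions and the associativity identity

As in [DH1, §3], an *admissible* $V$-module is a weak module with a grading $M=\bigoplus_{n\in\frac12\mathbb Z_{\ge0}}M(n)$ such that
$$a_mM(n)\subseteq M(n+\operatorname{wt}a-m-1)$$
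for homogeneous $a\in V$. For the vertex operator algebra $E$ the degrees are integers. We shift gradings freely, so $V$ is an admissible module over itself.

Submodules are graded. *Rational* means that every admissible module is a direct sum of irreducible submodules. As for modules over any ring, a sum of irreducible submodules is a direct sum of some of them, and each of its submodules has a complement. By skew symmetry, the submodules of $V$ are its ideals.

For a graded subspace $A\subseteq V$ and a subspace $X$ of a weak module, put
$$A\cdot X=\operatorname{span}\{a_nx: a\in A,\ x\in X,\ n\in\mathbb Z\}.$$
The following fact is standard (cf. [LL, §4.5]).

**Lemma.** *For graded subspaces $A,B\subseteq V$ we have $A\cdot(B\cdot X)=(A\cdot B)\cdot X$.*

*Proof.* Take homogeneous $a\in A$ and $b\in B$, and take $x\in X$. Choose $l\ge0$ with $a_nx=0$ for $n\ge l$. Applying $\operatorname{Res}_{z_1}z_1^l$ to the Jacobi identity on $x$ kills its second term and leaves
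$$(z_0+z_2)^l\,Y(a,z_0+z_2)Y(b,z_2)x=(z_0+z_2)^l\,Y(Y(a,z_0)b,z_2)x .$$
Apply a linear functional $f$ on the module. The left side is then a product in the field $\mathbb C((z_0))((z_2))$, and the right side is a product in the field $\mathbb C((z_2))((z_0))$. The substitution $z_0\mapsto z_0+z_2$ is invertible on the first field.

Hence $f$ kills all $a_mb_nx$ if and only if it kills all $(a_mb)_nx$. So these two families have the same span. ∎

We may therefore write $S^2=S\cdot S\subseteq E$ and $S^3=S\cdot S\cdot S$. The vacuum axioms give $E\cdot S=S\cdot E=S$. By the Lemma, if $X$ is graded, then $S\cdot X$ is an $E$-submodule and $V\cdot X$ is the $V$-submodule generated by $X$.

## 3. Proof of Theorem 1

**Step 1. If $S^3=S$, then $V$ is rational.**

Let $M$ be an admissible $V$-module. Write $M=M^0\oplus M^1$, where $M^0$ is the part of integral degree and $M^1$ is the part of non-integral degree. Both are admissible $E$-modules, and $S$ maps each into the other.

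Since $E$ is rational, $M$ is a sum of irreducible $E$-submodules $X$, each lying in $M^0$ or in $M^1$. It suffices to show that each
$$V\cdot X=X\oplus S\cdot X$$
is an irreducible $V$-module.

Let $N$ be a proper submodule of $V\cdot X$. Then $N\cap X=0$, because $X$ is irreducible over $E$ and generates $V\cdot X$. Since $N$ is graded, it follows that $N\subseteq S\cdot X$, and so $S\cdot N\subseteq N\cap X=0$. Write $S\cdot X=N\oplus C$ as $E$-modules. Then
$$S\cdot X=S^3\cdot X=S^2\cdot(N\oplus C)=S^2\cdot C\subseteq C .$$
Thus $N=0$.

**Step 2. $R$ is an ideal and $V/R$ is rational.**

We have $S\cdot R=0$ by definition. Also $S\cdot(E\cdot R)=S\cdot R=0$, so $E\cdot R\subseteq R$. Hence $R$ is stable under all modes, including $L(0)$, and is an ideal.

Write $E=S^2\oplus J$ as $E$-modules. The space $S\cdot(S\cdot J)=S^2\cdot J$ lies in both $S^2$ and $J$, so it is zero. Thus $S\cdot J\subseteq R$, and
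$$S=S\cdot E=S^3+S\cdot J\subseteq S^3+R .$$
So Step 1 applies to $V/R$, whose even part is $E$.

**Step 3. If $V$ is rational, then $R=0$.**

Write $V=R\oplus K$ as $V$-modules. Since $K$ is graded and $R\subseteq S$, the submodule $K$ contains $E$. So it contains the vacuum $\mathbf 1$, which generates $V$. Hence $R=0$.

Finally, $\mathbf 1\notin R$, so $R=0$ whenever $V$ is simple. ∎

## 4. The condition $R=0$ is not automatic

Let $F$ be the vertex operator superalgebra of one free fermion [KW]. Its odd part is nonzero. Its even part is the Virasoro vertex operator algebra $L(\frac12,0)$, which is rational [DMZ]. Let $\varepsilon$ be an even scalar of weight $0$ with $\varepsilon^2=0$, and consider
$$V=F_{\bar0}\oplus\varepsilon F_{\bar1}\ \subseteq\ F\otimes\mathbb C[\varepsilon]/(\varepsilon^2).$$
This subspace is closed under all products and contains the vacuum and the conformal vector. So it is a vertex operator superalgebra, of CFT type, with rational even part $L(\frac12,0)$.

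All products of two odd elements vanish, so $R=\varepsilon F_{\bar1}\neq0$. By the argument of Step 3, the submodule $R$ has no complement in $V$. Thus $V$ is not rational.

The example also locates the gap in [DH1]. The proof of Theorem 3.3 there concludes that a submodule is zero because it vanishes in one large integral degree. The submodule $R$ vanishes in every integral degree.

## 5. Proof of Theorem 2

We again generate submodules from irreducible modules for the fixed-point algebra. The $G$-invariants now play the role of $M^0$.

Put $T=|G|$. We use twisted modules as defined in [DNR, §2]. For $g\in G$, their modes are indexed in $\frac1T\mathbb Z$, and their admissible gradings take values in $\frac1{2T}\mathbb Z_{\ge0}$. The algebra $V$ is *$g$-rational* if every admissible $g$-twisted module is completely reducible. In this section $A\cdot X$ involves all modes, and a *submodule* is a graded subspace stable under all modes.

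Let $M$ be an admissible $g$-twisted module. Let $\widetilde M$ be the graded space of functions $\varphi:G\to M$, with
$$(a_n\varphi)(h)=(ha)_n\varphi(h),\qquad (k\varphi)(h)=\varphi(hk)\qquad(a\in V,\ h,k\in G).$$
Then $k(a_n\varphi)=(ka)_n(k\varphi)$. The functions supported at $h$ form an $h^{-1}gh$-twisted module, and for $h=1$ this module is $M$. So it suffices to show that $\widetilde M$ is a sum of irreducible submodules.

**Step 1. Associativity.**

We need a form of associativity that does not mention the twisting automorphism (cf. [DoLM]). Let $w$ be a vector in a twisted module, and let $a,b\in V$ be homogeneous, with $a$ an eigenvector whose modes are indexed by $\frac rT+\mathbb Z$. For large $l$, locality shows that in
$$P(z_1,z_2)=(z_1-z_2)^lY(a,z_1)Y(b,z_2)w$$
the exponents of both variables are bounded below. It also shows that $z_0^l$ times the twisted Jacobi identity reads
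$$z_1^{-1}\delta\Big(\frac{z_2+z_0}{z_1}\Big)P(z_1,z_2)=z_1^{-1}\delta\Big(\frac{z_2+z_0}{z_1}\Big)\Big(\frac{z_2+z_0}{z_1}\Big)^{r/T}z_0^l\,Y(Y(a,z_0)b,z_2)w .$$
Apply $\operatorname{Res}_{z_1}z_1^{r/T}$ and cancel $(z_2+z_0)^{r/T}$. This gives
$$P(z_2+z_0,z_2)=z_0^l\,Y(Y(a,z_0)b,z_2)w. \tag{1}$$
By linearity, (1) holds for all $a,b\in V$ and large $l$, in $\widetilde M$ and in its subquotients.

The substitution $z_1\mapsto z_2+z_0$ is injective on series whose exponents lie in $\frac1T\mathbb Z$ and are bounded below. Indeed, it preserves total degree, each homogeneous component is a finite sum, and the series $(1+t)^j$ for distinct $j$ are linearly independent. Applying functionals to (1), as in the Lemma, now gives $V\cdot(V\cdot X)=V\cdot X$. So $V\cdot X$ is a submodule for every graded subspace $X\subseteq\widetilde M$.

**Step 2. If $W$ is a nonzero $G$-stable subquotient of $\widetilde M$, then $W^G\ne0$.**

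The argument follows Dong and Mason [DM]; a similar step occurs in [Mi]. Consider the $G$-equivariant map
$$\mu:V\otimes W\to W((z^{1/T})),\qquad v\otimes w\mapsto Y(v,z)w .$$
If $\sum_iY(v^i,z)w^i=0$, then summing (1) over $i$ gives $\sum_iY(a_mv^i,z)w^i=0$ for all $a$ and $m$. So $\ker\mu$ is stable under all operators $a_m\otimes1$.

The $V$-module $V$ is irreducible. Its endomorphisms are scalars by Schur's lemma, since they preserve the finite-dimensional weight spaces. Hence $\ker\mu=V\otimes W'$ for some subspace $W'\subseteq W$. Since $\mu(\mathbf 1\otimes w)=w$, we have $W'=0$, so $\mu$ is injective.

Consequently, if an irreducible representation $\pi$ of $G$ occurs in $W$, then every irreducible constituent of $V\otimes\pi$ occurs in $W((z^{1/T}))$. Taking a suitable coefficient shows that it occurs in $W$.

Fix one such $\pi$ and a finite-dimensional faithful $G$-subrepresentation $U\subseteq V$. By induction, every constituent of every $U^{\otimes n}\otimes\pi$ occurs in $W$. Burnside's theorem says that each irreducible representation of a finite group occurs in some tensor power of any faithful representation. Applied to $\pi^*$, it shows that some $U^{\otimes n}\otimes\pi$ contains the trivial representation. So $W^G\neq0$.

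**Step 3. Complete reducibility.**

The $V^G$-module $\widetilde M^G\cong M$ is untwisted. Sorting its degrees modulo $\frac12\mathbb Z$ makes it a direct sum of admissible $V^G$-modules. So it is a sum of irreducible $V^G$-submodules $X$. The quotient $\widetilde M/\sum_XV\cdot X$ has no invariants, and Step 2 gives
$$\widetilde M=\sum_XV\cdot X.$$

Fix one $X$. Averaging over $G$ gives $(V\cdot X)^G=V^G\cdot X=X$. The module $V\cdot X$ is generated by any nonzero homogeneous vector of $X$, so it has a maximal proper submodule $Q$.

Put $N=\bigcap_{h\in G}hQ$. This is a proper $G$-stable submodule of $V\cdot X$, so $N^G=N\cap X=0$. By Step 2, $N=0$. Therefore $V\cdot X$ embeds in
$$\bigoplus_{h\in G}(V\cdot X)/hQ.$$
Each $hQ$ is again a maximal proper submodule, so this is a direct sum of irreducibles. Hence $V\cdot X$ is completely reducible, and so are $\widetilde M$ and $M$. ∎
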